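\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=2.8cm,top=2.8cm,right=2.8cm,bottom=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\bur}{\mathrm{bur}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Planar graphs of girth six are flammable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A fire starts at a uniformly random vertex of a finite graph $G$. In every step a firefighter protects one vertex, and the fire then moves to all unprotected neighbours of burning vertices. The surviving rate $\rho(G)$ is the expected fraction of vertices saved under optimal play. It is known to be bounded away from zero on planar graphs of girth at least $7$, and Esperet, van den Heuvel, Maffray and Sipma conjectured that girth $5$ is enough.

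We show that for every $\eps>0$ there is a planar graph $G$ of girth $6$ and maximum degree at most $12$ with $\rho(G)<\eps$. Hence the conjecture is false, and the girth threshold for planar graphs is exactly $7$.
\end{abstract}

\section{Introduction}

In the \emph{firefighter problem} of Hartnell~\cite{Hartnell}, a vertex $v$ of a graph $G$ catches fire at time $0$. In step $t=1,2,\ldots$ the firefighter protects one vertex that is not burning, and then every unprotected neighbour of a burning vertex catches fire. Both states are permanent. The game ends with the first step in which nothing new burns. See~\cite{FM} for a survey.

Write $\sn(G,v)$ for the largest number of vertices that can be kept from burning. The \emph{surviving rate} of an $n$-vertex graph is $\rho(G)=n^{-2}\sum_v\sn(G,v)$; see~\cite{CW,FHLS}. Following Pra\l{}at~\cite{P}, we call a family of graphs \emph{flammable} if its members have arbitrarily small surviving rate. Outerplanar graphs are not flammable~\cite{CW}, but planar graphs are, because $\rho(K_{2,n})\to0$. More firefighters change the picture: three per step save a positive fraction of every planar graph~\cite{Gordinowicz}, and two suffice if there are no triangles~\cite{EHMS}.

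\bigskip

Pra\l{}at determined the average degree below which a graph cannot be flammable. It is $30/11$ for one firefighter~\cite{P30} and $k+2-\frac1{k+2}$ for $k\ge2$ firefighters~\cite{P}. The extremal examples come from random graphs and are far from planar, and~\cite{P} ends with two questions about planar graphs. The first asks for the largest $M$ such that planar graphs of average degree at most $M-\eps$ satisfy $\rho(G)\ge c\eps$ for an absolute constant $c>0$. The bounds given there are $30/11\le M\le4$. The second, attributed to Finbow, Wang and Wang, asks for the least $g^*$ such that planar graphs of girth at least $g^*$ are not flammable. The graphs $K_{2,n}$ give $g^*\ge5$, and the best upper bound is the following.

\begin{theorem}[Wang, Finbow and Wang~\cite{WFW}]\label{thm:seven}
Every planar graph $G$ with at least two vertices and girth at least $7$ has $\rho(G)>1/301$.
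\end{theorem}

Esperet, van den Heuvel, Maffray and Sipma~\cite[Conjecture 19]{EHMS} conjectured that $g^*=5$. We show that the answer lies at the other end of the range.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a planar graph $G$ of girth $6$ and maximum degree at most $12$ such that $\rho(G)<\eps$.
\end{theorem}

A planar graph of girth $6$ has average degree below $3$. So the second question is settled, and the range for the first is narrowed.

\begin{corollary}
We have $g^*=7$ and $30/11\le M\le3$.
\end{corollary}

In $K_{2,n}$ the fire wins within two steps. In our graphs it has to win a long race. Around almost every vertex the graph looks like the triangular grid with all edges subdivided once. There the firefighter makes two moves while the fire crosses one edge of the grid, and may gain one more move at the start. We therefore need the following fact.

\begin{theorem}\label{thm:grid}
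A fire in the infinite triangular grid cannot be contained by protecting three vertices in the first step and two in each later step.
\end{theorem}

That two firefighters do not suffice on this grid is a conjecture recorded by Gaven\v{c}iak, Kratochv\'{\i}l and Pra\l{}at~\cite{GKP}, who point out a flaw in an earlier proof. Our proof, in Section~\ref{sec:fronts}, takes from Feldheim and Hod~\cite{FH} the idea of advancing the sides of a polygon separately and following a potential. The difficulty is that the fire may touch a wall from both sides, as in Bressan's continuous blocking problem~\cite{Bressan,BT}. We deal with it by allowing non-convex polygons.

In this argument the fire survives by a margin of one vertex. The graph, defined in Section~\ref{sec:construction}, has three further features, each involving only a small fraction of the vertices. \emph{Fences} make long walls slightly wasteful, which turns the margin into a linear one. \emph{Highways} then almost double the speed of the fire. Finally, the grid is rolled into a wide cylinder whose ends are closed by small \emph{caps}. These play the role of the two large-degree vertices of $K_{2,n}$, and the firefighter cannot defend both. The details are in Section~\ref{sec:proof}. Two lemmas on paths in plane graphs are proved in the Appendix.

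\section{A front in the triangular grid cannot be stopped}\label{sec:fronts}

Let $\T$ be the triangular grid generated by the vectors $e_j=(\cos\frac{j\pi}3,\sin\frac{j\pi}3)$, $j\in\Z$. Note that $e_{j-1}+e_{j+1}=e_j$. The \emph{height} of $xe_0+ye_1$ is $y$.

Let $\Omega$ be a polygon bounded by a cycle of $\T$. We go round it counterclockwise, indefinitely in both directions. Each edge gets an integer \emph{label} $j$ such that its direction is $e_j$, and labels increase by $6$ with every full turn. A \emph{front} is such a labelled polygon together with a set of boundary vertices, called \emph{sparks}, such that
\begin{itemize}
\item[(F1)] consecutive labels differ by at most $1$, and no label $j$ is followed, anywhere later, by a label at most $j-2$;
\item[(F2)] the labels of the edges incident with sparks are non-decreasing.
\end{itemize}
The \emph{types} of a spark are the labels of its two edges. A type is \emph{present} if some spark has it. All choices below are periodic. When counting, we take one period and read labels modulo $6$.

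By (F1), the ascending edges (labels $1,2$) precede the descending ones (labels $4,5$). Hence each strip between consecutive horizontal lines is crossed at most once in each direction, and similarly in the other two directions. In particular, $\Omega$ meets every line of the grid in an interval.

We now define a \emph{round}. For every present type $j$, choose a spark of type $j$ and call it \emph{pivot $j$}. By (F2) the pivots appear in order, although consecutive ones may coincide.
\begin{enumerate}
\item If all types are present, cut the boundary at the pivots. Translate the arc between pivots $j$ and $j+1$ by $e_{j-1}$, and join the two arcs that met at pivot $j$ by a new edge with label $j$.
\item Otherwise do the same for each maximal interval $[p,q]$ of present types, on the part of the boundary from the first spark of type $p$ to the last spark of type $q$. The arc before pivot $p$ is translated by $e_{p-2}$, and the arc after pivot $q$ by $e_{q-1}$. The edges entering and leaving this part have labels $p$ and $q$. We keep their far ends fixed, so their labels become $p-1$ and $q+1$. The rest of the boundary does not move.
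\item If a label $q-1$ occurs after the new label $q+1$, then the labels up to its first occurrence read $q+1,q,\ldots,q,q-1$. Replace this path by the straight path with the same ends, whose labels all equal $q$. We then say that a label $q-1$ is \emph{buried}. Otherwise we say that $q$ \emph{spawns} $q+1$. Symmetrically, either a path $p+1,p,\ldots,p,p-1$ is straightened and a label $p+1$ is buried, or $p$ spawns $p-1$.
\end{enumerate}
The images of a spark are its \emph{children}, and the children are the sparks of the new front. Between rounds we may \emph{delete} sparks, that is, turn them into ordinary boundary vertices. We write $D$ for the set of sparks deleted so far.

\begin{lemma}\label{lem:round}
A round produces a front whose polygon contains $\Omega$. Every child of a spark $x$ equals $x+e_{j-2}$ or $x+e_{j-1}$ for a type $j$ of $x$, and lies outside $\Omega$. In particular, no vertex is ever a spark in two different rounds.
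\end{lemma}

\begin{proof}
A label $j$ is inserted at a spark whose incoming label is at most $j$ and whose outgoing label is at least $j$. So all earlier labels are at most $j+1$ and all later ones are at least $j-1$. Step (iii) removes the only violations of (F1) that the labels $q+1$ and $p-1$ can cause. By (F2), a straightened path lies between two moved parts and has no spark in its interior. Thus (F1) is preserved. So is (F2), because different intervals are separated by an absent type. The description of the children follows from (F2).

Next we show that the new closed walk bounds a polygon. An arc translated by $e_{j-1}$ has its labels in $[j-1,j+2]$. Its edges with labels $j$ and $j+1$ move outwards, and the others slide along their own lines. The pivots, the end edges in (ii) and the straightened paths also sweep regions on the outer side of the walk. So the winding number of the new walk is the indicator of $\Omega$ plus the indicators of some unit triangles. Each of these is linked to $\Omega$ by a chain of added triangles sharing sides.

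By (F1) the new walk crosses each horizontal strip at most once in each direction. Hence the winding number is at most $1$, and its support meets each strip in at most one trapezoid. The highest and the lowest side of the walk have positive length, since consecutive labels differ by at most $1$. As the support is connected through sides of triangles, all strips in between contain a trapezoid, and consecutive trapezoids share a segment. So the walk is a cycle and bounds a polygon containing $\Omega$.

Finally, let a spark $x$ have incoming label $a$ and outgoing label $b$, and let $a\le j\le b$. The exterior angle at $x$ runs from $e_{a-3}$ to $e_b$, so it contains $e_{j-2}$ and $e_{j-1}$ in its interior. Since $\Omega$ meets grid lines in intervals, the children of $x$ are outside $\Omega$.
\end{proof}

For an interval $S$ of at most three types, let $\sigma(S)$ be the number of sparks with a type in $S$, and let $\mu(S)$ be the number of edges with label in $S$. By (F2), all of these sparks except possibly the last have their outgoing label in $S$. Hence $\sigma(S)\le\mu(S)+1$. Put $I_i=\{i-1,i,i+1\}$ and
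\[
\Phi(S,S')=\sigma(S)+\sigma(S')-\mu(S')-1+|D|,\quad U_i=\Phi(I_i,\{i+3\}),\quad V_i=\Phi(\{i\},I_{i+3}).
\]
Thus
\begin{equation}\label{eq:UV}
U_i\le\sigma(I_i)+|D|\qquad\text{and}\qquad V_i\le\sigma(\{i\})+|D|.
\end{equation}
If $\Omega$ is a ball of radius $R\ge1$, all its boundary vertices are sparks and $D=\emptyset$, then $U_i=3R+1$.

\begin{lemma}\label{lem:potential}
Deletions do not decrease any $U_i$ or $V_i$. Suppose that $U_i>|D|$ for all $i$. Then the next round increases every $U_i$ by at least $2$. It increases $V_i$ by at least $1$, and by at least $2$ if type $i$ is absent.
\end{lemma}

\begin{proof}
In both potentials no spark has types in both $S$ and $S'$. This gives the first assertion.

Let $A$ be the set of present types. By~\eqref{eq:UV}, $A$ meets every $I_i$. Let $\inn(S)$ and $\out(S)$ count the spawns that enter and leave $S$, and let $\bur(S)$ count the buried labels in $S$. The round changes $\mu(S)$ by $|A\cap S|+\inn(S)-\out(S)-\bur(S)$.

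A spark with a type in $S$ has a child with a type in $S$, and one more for each $j\in S$ of which it is the pivot. A spawn into $S$ gives a further such child. So $\sigma(S)$ increases by at least $|A\cap S|+\inn(S)$, and $\Phi(S,S')$ increases by at least
\begin{equation}\label{eq:gain}
|A\cap S|+\inn(S)+\out(S')+\bur(S').
\end{equation}

Consider $U_i$. Each of the groups $\{i\}$, $\{i+1,i+2\}$, $\{i-1,i-2\}$ that meets $A$ contributes at least $1$ to~\eqref{eq:gain}. Indeed, if $i+2$ is present and $i+1$ is not, then either $i+2$ spawns $i+1$ or a label $i+3$ is buried. The case of $i-2$ is symmetric. If fewer than two groups meet $A$, then $A=\{i,i+3\}$. Burials at both ends of the interval $\{i+3\}$ would require a label $i+4$ before a label $i+2$, contrary to (F1). So $\out(\{i+3\})\ge1$, and the gain is again at least $2$.

Consider $V_i$. If $i\in A$, the gain is at least $1$. Otherwise the next present type is $i+1$ or $i+2$. In the first case it spawns $i$ or a label $i+2$ is buried. In the second case it spawns $i+1$ or a label $i+3$ is buried. Each outcome contributes $1$ to~\eqref{eq:gain}. The previous present type contributes $1$ in the same way.
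\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Take the ball of radius $1$ about the origin of the fire, with all six boundary vertices as sparks, as the result of round $1$. After round $n$, delete the sparks protected in the first $n$ steps. The remaining sparks are burning. By Lemmas~\ref{lem:round} and~\ref{lem:potential} and induction, $U_i\ge2n+2>|D|$ for all $i$. So there are new burning sparks in every round.
\end{proof}

\section{A sphere with fences and highways}\label{sec:construction}

Fix a small $\eps>0$. We construct a graph with $\rho(G)=O(\eps)$. The constants in $O(\cdot)$ are absolute, and $\delta$ is a sufficiently small absolute multiple of $\eps$. Choose integers $s\ge1/\delta$, $h$ and $\nu$ with $\nu\le\delta h$ and $h\le\delta2^\nu$. Then choose a sufficiently large multiple $m$ of $s$, and finally a sufficiently large multiple $r$ of $m$.

Take the part of $\T$ with heights between $0$ and $h$, modulo $2^\nu e_0$. Close each end of this cylinder by a \emph{cap}. A cap consists of concentric cycles of lengths $2^{\nu-1},\ldots,8,4$ and a central vertex joined to the last cycle. Vertex $i$ of each cycle is adjacent to vertices $2i-1,2i,2i+1$ of the preceding one. The result is a triangulation $\Theta_0$ of the sphere with maximum degree $7$.

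Let $\Theta$ be obtained by dividing each face of $\Theta_0$ into $r^2$ triangles in the regular way. Its cylinder has height $H=hr$ and circumference $L=2^\nu r\ge H/\delta$. Each cap has diameter $O(\delta H)$ and contains $O(\delta LH)$ vertices.

The \emph{highways} are the lines of $\Theta$ that form the edges of the coarser subdivision of each face into $(r/m)^2$ triangles. In the coordinates $xe_0+ye_1$ of the cylinder, they are the lines on which $x$, $y$ or $x+y$ is a multiple of $m$. The \emph{fence triangles} are the triangles of the cylinder that lie between the lines $x=is+1$ and $x=is+2$, or between $y=is+1$ and $y=is+2$, for some integer $i$.

Each edge of $\Theta$ is given a \emph{length}. A highway edge that is not a side of a fence triangle has length $1$. Every other edge with an end on a highway has length $4$. All remaining edges have length $2$. Let $G_0$ be the subdivision of $\Theta$ with these lengths. To obtain $G$, put a new vertex inside each fence triangle and join it by a path of length $3$ to every vertex of $G_0$ on the boundary of that triangle.

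The graph $G$ is planar and has maximum degree at most $12$. Its faces are bounded by cycles of length at most $12$, and its order is within a constant factor of $LH$. A cycle that leaves $G_0$ has length at least $7$. A cycle of $\Theta$ with no edge of length $1$ has length at least $6$, and one with only such edges has length at least $3m$. Any other cycle contains an edge of length $4$ and two more edges. So $G$ has girth $6$.

\bigskip

We need two lemmas on paths, whose proofs are in the Appendix. Given a set $W$ of vertices of a plane graph, link two of them if they lie on a common face. The resulting components are the \emph{clusters} of $W$.

\begin{lemma}\label{lem:bypass}
Let $F$ be $G$ or $\Theta$, let $W\subseteq V(F)$, and let $P$ be a walk between $x,y\notin W$. Suppose that the clusters met by $P$ have total size $w$, and that none of them separates $x$ from $y$. Then $F-W$ contains an $x$--$y$ path with only $O(w)$ edges outside $P$.
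\end{lemma}

Away from the vertices of degree other than $6$, the graph $\Theta$ is locally isomorphic to $\T$. A path in such a flat region is \emph{directed} if it uses only two consecutive directions $e_j,e_{j+1}$. We call $(\lambda,k)$ a \emph{speed} if the following holds for every directed path $Q$ with $\ell$ edges whose $k$-neighbourhood lies in a flat region. There is a walk in $\Theta$ with the same ends, within distance $k$ of $Q$, of total length at most $\lambda\ell+k$. We use two speeds.

The \emph{slow speed} is $(2+O(1/m),O(1))$, and it is attained by $Q$ itself. Indeed, $Q$ meets $O(1+\ell/m)$ highways, each in an interval, and each meeting adds $O(1)$ to the length $2\ell$.

The \emph{fast speed} is $(1+O(\delta),O(m))$. To see this, round the coordinates of $Q$ in the basis $e_j,e_{j+1}$ down to multiples of $m$. This gives a path along the highways with at most $\ell+2m$ edges, and only a fraction $O(1/s)$ of them have length greater than $1$.

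The next lemma says that obstacles cannot keep the fire below these speeds, once a few narrow passages are declared closed.

\begin{lemma}\label{lem:smooth}
Let $(\lambda,k)$ be one of the two speeds, and let $\gamma>0$. There is a $K=K(\gamma,k,\Theta_0)$ such that the following holds for $r\ge K$. Every $W\subseteq V(\Theta)$ is contained in a set $X\subseteq V(\Theta)$ with $|X|\le(1+\gamma)|W|$ such that any two vertices joined by a path with $\ell$ edges in $\Theta-X$ are joined in $G_0-W$ by a path of length at most $\lambda\ell+\gamma(\ell+|W|)+K$.
\end{lemma}

For the slow speed, $K$ does not depend on $m$. This is what allows $m$ to be chosen large in the next section.

\section{The graph $G$ is flammable}\label{sec:proof}

Call $v\in V(G_0)$ \emph{typical} if it lies on an edge of $\Theta$ whose ends have heights in $[\eps H,(1-\eps)H]$ and are at distance more than $\eps m$ from all highways. All but a fraction $O(\eps)$ of the vertices of $G$ are typical. Fix a typical starting vertex $v$ and any play of the firefighter. We shall prove that only $O(\delta)|V(G)|$ vertices are saved, which implies Theorem~\ref{thm:main}.

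Some vertex $o$ of $\Theta$, equal or adjacent to $v$, burns by time $1$. Let $y_0$ be its height. Distances from $o$ are measured in $\Theta$. Let $W_t$ be the set of vertices protected by time $t$. Nothing is protected after the game ends. If $x$ burns by time $t$, and a path of length $\ell$ from $x$ avoids $W_{t+\ell}$, then its other end burns by time $t+\ell$.

We move the protected vertices of $G_0$ to $\Theta$ by a map $\pi$, which is the identity on $V(\Theta)$. All protected vertices inside an edge of $\Theta$ are sent to the same end of it. This is the end that is protected first, if either end is ever protected. Otherwise it is an end that burns last, where never burning counts as last. Put $\Pi_t=\pi(W_t\cap V(G_0))$. The set $\Pi_t$ gains at most one vertex per step, and a path of $G_0$ between vertices of $\Theta$ that avoids $\Pi_t$ also avoids $W_t$. Moreover, for an edge $xy$ of $\Theta$ of length $\ell$,
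\begin{equation}\label{eq:edge}
\text{if $x$ burns by time $t$ and $y\notin\Pi_{t+\ell}$, then $y$ burns by time $t+\ell$.}
\end{equation}
Indeed, otherwise some vertex of this edge belongs to $W_{t+\ell}$, and $\pi$ sends it to $y$.

Our fronts live in $\T$, and we identify the part of $\T$ with heights in $[0,H]$ with the cylinder. They will stay within distance $2H$ of $o$, so they never wrap around it. A front within distance $N$ of $o$ has $O(N)$ edges, and after one round it is within distance $N+1$.

\begin{lemma}\label{lem:run}
Let $(\lambda,k)$ be one of the two speeds, and let $0<\beta<1$. Let $r$ and $T\le H$ be sufficiently large in terms of $\beta$, $k$ and $\Theta_0$. Suppose that the sparks of a front lie in the cylinder and burn by time $t_0\le T$. Then further rounds and deletions can be made so that for every $n\le T$, with $t_n=t_0+\lambda n+\beta T$, the following holds after $n$ rounds and the deletions that follow them.
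\begin{itemize}
\item[(a)] Every spark that lies in the cylinder together with all its ancestors from these rounds burns by time $t_n$.
\item[(b)] All but at most $\beta T$ of the newly deleted sparks belong to $\Pi_{t_n}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $b=\lceil\beta T/20\rceil$ and $\tau_i=t_0+i(\lambda b+\beta^2T/100)$. For $1\le i\le n/b+1$ we have $\tau_i\le t_n\le5T$. Apply Lemma~\ref{lem:smooth} to $\Pi_{\tau_i}$ with $\gamma=\beta^2/1000$, and let $X_i$ be the resulting set. In the fronts numbered $(i-1)b,\ldots,ib$, delete all sparks that lie in $X_i$.

A spark as in (a) in one of these fronts is joined to its ancestor in front $(i-1)b$ by a path with at most $b$ edges in $\Theta-X_i$. By induction that ancestor burns by time $\tau_{i-1}$, so the spark burns by time $\tau_i$. This gives (a). There are at most $20/\beta+1$ sets $X_i\setminus\Pi_{\tau_i}$, each of size at most $5\gamma T$, which gives (b).
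\end{proof}

We now use the fences. Let $\theta>0$ be sufficiently small in terms of $s$. Call a time $N\le\delta H$ \emph{good} if there is a front within distance $N$ of $o$, obtained from a ball by rounds and deletions, whose sparks burn by time $N$ and which satisfies
\begin{equation}\label{eq:good}
U_i\ge|D\cup\Pi_N|+\theta N/2\qquad\text{for all }i.
\end{equation}
The next lemma shows that a firefighter who wastes few moves has built almost no long walls, and so has hardly slowed the fire.

\begin{lemma}\label{lem:fence}
Let $N\le\delta H$ be sufficiently large in terms of $s$. If $|\Pi_N|\ge(1-\theta)N$, then $N$ is good.
\end{lemma}

\begin{proof}
Call a vertex of $W_N$ \emph{redundant} if it is not in $G_0$, or if it has the same image under $\pi$ as another vertex of $W_N$. There are at most $2\theta N$ redundant vertices.

Suppose that two vertices of $W_N$ lie on a common face of $G$ inside a fence triangle. Then one of them is redundant. Indeed, if both are in $G_0$, they are adjacent vertices on an edge of $\Theta$ of length at least $2$. One of them is inside that edge, and it shares its image with the other or with an end that was protected earlier.

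Consider the clusters of $W_N$ in $G$ that come within distance $N$ of $o$. They lie in the cylinder. The triangles outside the fences form pairwise disjoint cells of diameter $O(s)$. So a cluster with no redundant vertex has $O(s^2)$ vertices. Call such clusters \emph{light}. In the other clusters every vertex is within distance $O(s)$ of a redundant one, so their total size is $O(s^2\theta N)$.

A cluster $I$ has diameter $O(|I|)$. All components of $G-I$ but one lie in the convex hull of the triangles that meet $I$. We say that $I$ \emph{traps} the vertices of these components and its own vertices. There are $O(|I|^2)$ of them.

Suppose that some $I$ traps $o$. Then every vertex in the component of $o$ in $G-W_N$ is joined to $o$ by a path of length $O(|I|)$ in $G$. By Lemma~\ref{lem:bypass}, it is joined to $o$ in $G-W_N$ by a path of length $O(s^2|I|+s^2\theta N)<N/2$. So the game ends by time $N/2+2$, which contradicts $|\Pi_N|\ge(1-\theta)N$. Hence $o$ is not trapped.

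Choose a vertex $y$ of $\Theta$ uniformly among those at distance between $0.42N$ and $0.45N$ from $o$. It is trapped with probability $O(s^2/N+s^4\theta^2)$. Join $o$ to $y$ by a directed path that stays within bounded distance of the straight segment. A vertex at distance $d$ from $o$ lies on this path with probability $O(1/(d+1))$. So the path contains $O(\sqrt N)$ vertices of $W_N$ in expectation. With probability at least $0.99$, therefore, $y$ is not trapped and the path meets $O(\sqrt N)$ light clusters. In that case Lemma~\ref{lem:bypass} gives an $o$--$y$ path in $G-W_N$ of length at most
\[
0.45N(2+O(1/m))+O(s^2\sqrt N+s^2\theta N)<N-1,
\]
and $y$ burns by time $N$.

Thus for some $R\in[0.42N,0.45N]$, at least $99\%$ of the $6R$ vertices at distance $R$ from $o$ burn by time $N$. Start from the ball of radius $R$ and delete the other sparks. Then $U_i\ge3R+1$ and $|D\cup\Pi_N|\le0.06R+N$, so~\eqref{eq:good} holds.
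\end{proof}

Put $\omega=\lceil8/\theta\rceil$.

\begin{lemma}\label{lem:good}
There is a good time $N$ with $\delta H/\omega<N\le\delta H$.
\end{lemma}

\begin{proof}
Let $N_0$ be the largest odd integer not exceeding $\eps m$. We show by induction that all times $N_0\omega^j\le\delta H$ are good. By Lemma~\ref{lem:fence}, at each such time $N$ we may assume that $|\Pi_N|<(1-\theta)N$.

All edges of $\Theta$ within distance $N_0/2$ of $o$ have length $2$. Proceed as in the proof of Theorem~\ref{thm:grid}, deleting after round $n$ the sparks in $\Pi_{2n+1}$. By~\eqref{eq:edge} the remaining sparks burn by time $2n+1$, and $U_i\ge2n+2>|D|$. When $2n+1=N_0$ we have $U_i>N_0$ and $D\subseteq\Pi_{N_0}$. So $N_0$ is good.

Let $N$ be good, with deleted set $D_0$, and let $N'=\omega N\le\delta H$. Apply Lemma~\ref{lem:run} with the slow speed, $t_0=N$, $T=N'$ and $\beta=\theta/(8\omega)$. This is allowed because $m$, and hence $N_0$, is large. Play $n'=\lfloor(N'-N-\beta N')/\lambda\rfloor$ rounds. After $n$ of them, part (b) gives
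\begin{equation}\label{eq:budget}
|D|\le|D_0\cup\Pi_N|+\lambda n+2\beta T.
\end{equation}
Since $(\lambda-2)n+2\beta T<\theta N/2$, Lemma~\ref{lem:potential} and induction give
\[
U_i\ge|D_0\cup\Pi_N|+\theta N/2+2n>|D|.
\]
The final front is within distance $N'$ of $o$, and its sparks burn by time $N'$. For this front,
\[
|D\cup\Pi_{N'}|\le|D_0\cup\Pi_N|+(1-\theta+\beta)N',\qquad 2n'\ge(1-\theta/4-O(1/m))N'-2.
\]
So~\eqref{eq:good} holds at time $N'$.
\end{proof}

The linear margin lets us switch to the fast speed. We show that the fire then reaches both ends of the cylinder almost without delay.

\begin{lemma}\label{lem:ends}
There are two paths of $\Theta$ in the cylinder, with at most $H$ edges each, all of whose vertices burn by time $t^*=(1-\eps+O(\delta))H$. Both start at vertices that burn by time $\delta H$. One ends at height $H-O(\delta H)$ and the other at height $O(\delta H)$.
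\end{lemma}

\begin{proof}
Take the good time $N$ of Lemma~\ref{lem:good} and its front, with deleted set $D_0$. Apply Lemma~\ref{lem:run} with the fast speed, $t_0=N$, $T=H$ and $\beta=\theta\delta/(8\omega)$. We have $\lambda\le2$ and $2\beta T<\theta N/2$. So~\eqref{eq:budget} again shows that $U_i>|D|$ throughout. Also, by part (b) of that lemma, at most $n+O(\delta H)$ new deletions have been made up to front $n$.

Initially $V_i\ge|D_0|-O(N)$. Suppose that type $i$ is absent from front $n$ and from $d$ earlier fronts. By~\eqref{eq:UV} and Lemma~\ref{lem:potential},
\[
|D_0|-O(N)+n+d\le V_i\le|D|\le|D_0|+n+O(\delta H).
\]
Thus $d=O(\delta H)$, and all six types are present in all but $O(\delta H)$ of the fronts.

We claim that front $n$ has a spark at height at least $y_0+n-O(\delta H)$. If type $3$ is present in a front, then each spark of type $3$ in the next front is a child of a spark of type $3$, and is one level higher. So the claim holds if type $3$ is present in fronts $0,\ldots,n$.

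Otherwise let $n'\le n$ be the last front without type $3$. Divide the sparks into six classes according to their outgoing labels. No round shrinks a class, and a round in which all types are present enlarges every class by one. Class $3$ is empty in front $n'$. Hence at least $n'-O(\delta H)$ of the new deletions up to that front were in class $3$, and only $O(\delta H)$ were in other classes. So each other class contains at least $n'-O(\delta H)$ sparks of front $n'$.

The sparks of classes $1$ and $2$ have strictly increasing heights, all at least $y_0-N-n'$. So the highest of them has height at least $y_0+n'-O(\delta H)$. The same holds for classes $4$ and $5$. (If one of these sets is empty, then $n'=O(\delta H)$ and every spark has such a height.) This proves the claim if $n'=n$. If $n'<n$, the sparks of type $3$ in front $n'+1$ are children of these highest sparks, and the claim follows as before.

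Now take $n=\lfloor H-y_0-\delta H\rfloor\le(1-\eps)H$ and a spark given by the claim. The spark and its ancestors have heights between $y_0-O(\delta H)>0$ and $y_0+N+n\le H$. By Lemma~\ref{lem:run}(a) they form the first path. The second is obtained symmetrically.
\end{proof}

It remains to take the fire through one of the caps.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Join the starting vertices of the two paths of Lemma~\ref{lem:ends} by a path $Q_0$ of $G$ that has length at most $2\delta H$ and burns by time $\delta H$. Let $y_+=H-O(\delta H)$ and $y_-=O(\delta H)$ be the heights of their other ends. In the union of the three paths, take a minimal path $Q$ from height $y_+$ to height $y_-$, regarded as a curve on the sphere.

Put $T=(2-\eps)H$. Apply Lemma~\ref{lem:smooth} to $\Pi_T$ with the fast speed and $\gamma=\delta$. To the resulting set add all corners of triangles meeting $Q_0$ that do not burn by time $t^*$. This gives a set $X$ with $|X|\le(2-\eps+O(\delta))H$. Then
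\begin{equation}\label{eq:corner}
\text{every corner $z\notin X$ of a triangle that meets $Q$ burns by time $t^*+4$.}
\end{equation}
For triangles meeting $Q_0$ this holds by construction. Any other such triangle has a corner on one of the two paths, and~\eqref{eq:edge} applies.

The cylinder contains $L$ disjoint lines in direction $e_1$. All but $O(H)$ of them avoid $X\cup\Pi_{6H}$ and are at distance more than $2H$ from $o$. Let $Z$ be such a line. We prove that one end of $Z$ burns by time $T$.

Continue $Q$ from its upper end straight up to the cap, and then through the cap to the upper end of $Z$. This adds a path $C_+$ with $O(\delta H)$ edges. Define $C_-$ in the same way. The curves $Q,C_+,Z,C_-$ form a simple closed curve. One of its two open sides, say $\Delta$, contains at most
\[
|X|/2\le(1-\eps/2+O(\delta))H
\]
vertices of $X$. Consider the subgraph of $\Theta$ induced by $X\cap\Delta$ and the inner vertices of $C_+$. Let $Y_+$ be the vertex set of its component containing those inner vertices, and define $Y_-$ similarly. The set $X\cap\Delta$ is too small to contain a path across $H-O(\delta H)$ levels. So $Y_+$ and $Y_-$ are disjoint and non-adjacent. One of them, say $Y=Y_+$, satisfies $2|Y|\le(1-\eps/2+O(\delta))H$.

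Call an edge of $\Theta$ \emph{mixed} if exactly one of its ends is in $Y$. Every triangle has zero or two mixed sides. Start at the edge of $C_+$ incident with $Z$, which is mixed, and enter $\Delta$. Keep passing from triangle to triangle through mixed edges. Eventually we would return to the first edge from outside $\Delta$. The only mixed edges of $C_+\cup Z\cup C_-$ are the two end edges of $C_+$. So we reach a triangle that meets $Q$, and we stop at the first one.

The edges crossed so far lie in the closure of $\Delta$ and avoid $Q$. Their ends outside $Y$ are not in $X$, by the choice of $Y$ and $Z$ and because $Y_-$ is not adjacent to $Y$. These ends form a walk in $\Theta-X$ from an end of $Z$ to a vertex $z$ as in~\eqref{eq:corner}. The walk takes one step for each traversed triangle with exactly one corner in $Y$.

Let $f_i$ be the number of triangles with exactly $i$ corners in $Y$, and let $e$ be the number of edges inside $Y$. We have
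\[
f_1+2f_2+3f_3=\sum_{y\in Y}\deg_\Theta(y)\le6|Y|+|V(\Theta_0)|,\qquad f_2+3f_3=2e.
\]
As $Y$ is connected, $e\ge|Y|-1$, and Euler's formula gives $f_3\le e-|Y|+2$. It follows that $f_1\le2|Y|+|V(\Theta_0)|+7$. So the walk has at most $(1-\eps/2+O(\delta))H$ edges. By Lemma~\ref{lem:smooth}, a path of length at most $(1-\eps/2+O(\delta))H$ joins $z$ to $Z$ and avoids $W_T$. Since
\[
t^*+4+(1-\eps/2+O(\delta))H=(2-3\eps/2+O(\delta))H\le T,
\]
the fire reaches $Z$ by time $T$. All of $Z$ then burns by time $T+4H\le6H$.

Hence all but $O(H^2)$ vertices of $\Theta$ in the cylinder burn by time $6H$. Every vertex of $G$ in the cylinder is within bounded distance of a vertex of $\Theta$, and only $O(H)$ vertices are within bounded distance of $W_{7H}$. Allowing for the caps, the firefighter saves $O(H^2+\delta LH)=O(\delta)|V(G)|$ vertices. This holds for every typical $v$, so $\rho(G)=O(\eps)$.
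\end{proof}

\section{Open Problems}

The threshold for the average degree of planar graphs is still unknown. Our construction starts from a grid of average degree exactly $3$, on which the proof gives the fire no margin to spare. This suggests the following question.

\begin{problem}
Is $M=3$?
\end{problem}

We made no attempt to minimize the degrees in Theorem~\ref{thm:main}.

\begin{problem}
Find the least $d$ for which planar graphs of maximum degree at most $d$ are flammable.
\end{problem}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:bypass}]
Let $I$ be a cluster met by the walk, and let $F'$ be the component of $F-I$ containing $x$ and $y$. All of $I$ lies in one face $f$ of $F'$. The boundary of $f$ is connected and contains every vertex of $F'$ adjacent to $I$.

Take an edge on this boundary and the face of $F$ next to it inside $f$. That face has a vertex outside $F'$, and the first such vertex along its boundary is in $I$. So every edge on the boundary of $f$ lies on a face of $F$ incident with $I$. Hence there are $O(|I|)$ such edges, and their ends are not in $W$.

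Replace the part of the walk from just before its first visit to $I$ until just after its last visit by a path on the boundary of $f$. No new vertex of $W$ is introduced, so we can repeat this until none is left.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
We may assume that $\gamma$ is small, and it is enough to prove the lemma with $O(\gamma)$ in place of $\gamma$. For an integer $z\ge1$ put
\[
w=\lceil kz/\gamma\rceil,\qquad b=\lceil(zw/\gamma)^2\rceil,\qquad z'=\lceil b/\gamma\rceil.
\]
Iterate the map $z\mapsto z'$ at most $\lceil1/\gamma\rceil$ times, starting from $1$. We find a $z$, bounded in terms of $\gamma$ and $k$, such that the clusters of $W$ in $\Theta$ with sizes in $(z,z']$ have total size at most $\gamma|W|$. Call the clusters of size at most $z$ \emph{small}, and let $Y$ be the union of those of size more than $z'$.

\emph{Step 1: closing narrow passages.} Let $P$ be a shortest path between two vertices in $\Theta-Y$. Cut it into \emph{segments} of $b$ edges, the last one possibly shorter. A \emph{feeler} is a path with at most $w$ edges from an inner vertex of $P$ to $Y$, with no other vertex in $P\cup Y$. It leaves $P$ to the left or to the right. A segment is \emph{pinched} if feelers of both kinds start on it. Since $P$ is shortest and $b>2w$, feelers from non-consecutive segments are disjoint outside $Y$.

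Suppose that some such $P$ has a pinched segment with at least $2z'+2$ pinched segments on each side. Add that segment and two opposite feelers to $Y$. This adds at most $3b$ vertices. Repeat as long as possible, and let $J$ be the number of additions.

If the two feelers end in different components of $Y$, the number of components decreases. It never increases, so this happens at most $|W|/z'$ times. Otherwise the enlarged $Y$ contains a cycle that runs along a subpath of $P$, leaves it on opposite sides at its two ends, and is otherwise disjoint from $P$. This cycle separates the two remaining parts of $P$. Their components in $\Theta-Y$ each contain at least $z'$ neighbours of $Y$, one on a feeler from every second pinched segment.

To count additions of the second kind, keep a family of disjoint sets, each containing $z'$ neighbours of $Y$, such that each component of $\Theta-Y$ meets at most one of them. When a component is split as above, discard the set meeting it, if there is one, and insert the two new components. The family grows each time, and it has at most $7|Y|/z'$ members. Hence
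\[
J\le|W|/z'+7(|W|+3bJ)/z'.
\]
So $3bJ=O(\gamma|W|)$, and $X=W\cup Y$ has the required size.

\emph{Step 2: cutting a shortest path into directed pieces.} Let $x$ and $y$ be joined by a path with $\ell$ edges in $\Theta-X$, and let $P$ be a shortest $x$--$y$ path in $\Theta-Y$. It has at most $\ell$ edges and at most $4z'+4$ pinched segments. Call a segment \emph{exceptional} if it is pinched, first or last, or within distance $100b$ of a vertex of $\Theta_0$. The exceptional segments have at most $K'=K'(\gamma,k,\Theta_0)$ edges in total.

Any other segment lies in a flat region and has, say, no feeler to the right. Label its edges by their directions. As $P$ is shortest, we can make consecutive labels differ by at most $1$. If some label were followed by one smaller by $2$, there would be a subpath with labels $j+1,j,\ldots,j,j-1$. The straight path with the same ends is shorter, and its inner vertices are neighbours of the segment on the right. They are not in $Y$, which is a contradiction. So, cutting whenever the labels reach a new maximum, we divide the segment into directed \emph{pieces}. Their number is at most $2$ plus the difference between the last and the first label.

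This difference measures the total turning of the segment. By Hopf's secant argument~\cite{Hopf}, the total turning of a simple polygonal arc is the sum of the two signed angles that it subtends at its ends. An edge at distance $d$ from an end subtends an angle $O(1/(d+1))$ there, and the segment has $b+1$ distinct grid points. So the turning is $O(\sqrt b)$. Hence $P$ has $O(\ell/\sqrt b)$ pieces in all.

\emph{Step 3: moving the pieces away from the obstacles.} Let $Q$ be a piece with more than $2k+2$ edges. By symmetry, assume that it uses the directions $e_0,e_1$ and has no feeler to the right. Its \emph{band} consists of the vertices $q+ue_5$, where $q$ is an inner vertex of $Q$ and $1\le u\le w$.

The band avoids $P\cup Y$. Indeed, follow the ray from $q$ in direction $e_5$. If it met $Y$ first, it would give a feeler to the right. If it met $P$ first, it would be the unique shortest path in $\Theta$ between two vertices of $P$, and so a subpath of $P$. This is impossible, as $P$ has no edge from $q$ in that direction. It also follows that a vertex of a band and the direction of the ray determine $q$. So each vertex lies in at most six bands.

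Obtain $Q'$ from $Q$ by removing $k+1$ edges at each end, and choose an integer $u_0\in[k+1,w-k]$ uniformly at random. Replace $Q'$ by the walk that the definition of speed gives for $Q'+u_0e_5$, joined to the ends of $Q'$ by two straight paths. One step in $\T$ changes both the position of $q$ along $Q$ and the offset $u$ by at most $1$. So the walk given by the speed stays in the band, at offsets within $k$ of $u_0$. It therefore contains a given vertex with probability $O(k/w)=O(\gamma/z)$.

Do this for all such pieces. We obtain an $x$--$y$ walk in $\Theta-Y$. The parts given by the speed have total length at most $\lambda\ell+O(k\ell/\sqrt b)$. In expectation they meet small clusters of total size $O(\gamma|W|)$. The other parts have at most $O(w\ell/\sqrt b)+K'=O(\gamma\ell/z)+K'$ edges. So they meet small clusters of total size $O(\gamma\ell+zK')$.

Thus for some choice of the offsets, the walk has length at most $\lambda\ell+O(\gamma\ell+K')$ and meets clusters of total size $O(\gamma(\ell+|W|)+zK')$. No cluster separates $x$ from $y$, because they are joined in $\Theta-X$. Lemma~\ref{lem:bypass}, applied in $\Theta$, finishes the proof, since every edge has length at most $4$.
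\end{proof}

\end{document}
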